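\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\cG}{\mathbb{G}_\ast}
\newcommand{\e}{\mathrm{e}}

\title{Fast extinction of contact processes on sparse random graphs\\ via a first-moment bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
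\maketitle

\begin{abstract}
Jahnel, L\"uchtrath and M\"onch showed that, for the contact process on sparse locally converging graphs, the threshold for exponentially slow extinction is at least the survival threshold of the local limit. We give a short, self-contained proof. Jensen's inequality bounds the mean extinction time on any finite graph by a product of single-vertex quantities, and this bound passes directly to the local limit. The argument needs only local weak convergence and uniform integrability of the logarithm of the degree. We also give short proofs of their other two theorems, on the infection density and on nearly exponential survival in the subcritical phase.
\end{abstract}

\section{Introduction and main results}

\subsection*{The contact process}

Let $G=(V,E)$ be a connected, locally finite graph and fix an infection rate $\lambda>0$. We work with the graphical representation. Each vertex $v$ carries a Poisson process of \emph{recovery marks} of rate $1$ and, for each neighbour $w$, a Poisson process of \emph{arrows} from $v$ to $w$ of rate $\lambda$. All these processes are independent, and we write $\PP_G$ for their law. The recovery marks at $v$ and the arrows leaving $v$ are together called the \emph{marks of $v$}.

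For $A\subset V$, the infected set $\xi^A_t$ consists of all $w$ such that $(w,t)$ can be reached from $A\times\{0\}$ by a path that runs forward in time, follows finitely many arrows and meets no recovery mark. The \emph{extinction time} is $\tau(A)=\inf\{t\colon\xi^A_t=\emptyset\}$. We drop the braces around singletons and set
\[
p_t(G,v)=\PP_G(\tau(v)>t).
\]
Apart from the Markov property and monotonicity in $\lambda$ and $G$, we use two textbook facts, see \cite{Lig}.
\begin{description}
\item[additivity:] $\xi^A_t=\bigcup_{v\in A}\xi^v_t$. In particular, $\xi^A_t$ is increasing in $A$ (attractivity).
\item[self-duality:] $\PP_G(\xi^A_t\cap B=\emptyset)=\PP_G(\xi^B_t\cap A=\emptyset)$ for finite $A,B\subset V$.
\end{description}
On a finite graph they give, for $B\subset V$ and $v\in V$,
\begin{equation}\label{eq:dual}
\PP_G(\xi^V_t\cap B=\emptyset)=\PP_G(\tau(w)\le t\text{ for all }w\in B),
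\qquad \PP_G(v\in\xi^V_t)=p_t(G,v).
\end{equation}
The \emph{survival/extinction threshold} $\lambda_1(G)$ is the supremum of the rates at which the infection started from a single vertex dies out almost surely. Throughout, $\sup\emptyset=0$.

\subsection*{The fast/slow threshold and local limits}

Let $\cG$ be the space of connected, locally finite rooted graphs with the local topology, in which two rooted graphs are close if large balls around their roots are isomorphic. Let $\G_n$ be finite connected random graphs whose vertex sets $\V_n$ satisfy $|\V_n|\to\infty$ in probability, and let $o_n\in\V_n$ be a uniform vertex. We write $\P$ for the joint law of graph, root and marks, and $\tau^{(n)}$ for extinction times on $\G_n$.

Let $(\G,o)$ be a random element of $\cG$ with law $\Q$. The sequence $(\G_n)$ converges to $(\G,o)$ \emph{locally weakly} if $(\G_n,o_n)\to(\G,o)$ in distribution. It converges \emph{locally in probability} if
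\[
\frac1{|\V_n|}\sum_{v\in\V_n}h(\G_n,v)\longrightarrow\E[h(\G,o)]\quad\text{in probability}
\]
for all bounded continuous $h\colon\cG\to\mathbb{R}$. The second notion implies the first, see \cite[Chapter~2]{vdH}. The sequence is \emph{sparse} if the degrees $\deg_{\G_n}(o_n)$ are uniformly integrable.

The survival probability of the limit is
\[
\eta_\lambda(\Q)=\P(\tau(o)=\infty)=\lim_{t\to\infty}\E[p_t(\G,o)].
\]
If $\Q$ is \emph{extremal}, that is, trivial on events that do not depend on the root, then $\lambda_1(\G)$ almost surely equals a constant $\lambda_1(\Q)$. In that case $\eta_\lambda(\Q)=0$ for all $\lambda<\lambda_1(\Q)$. The corresponding quantity for the finite graphs is the \emph{fast/slow threshold}
\[
\lambda_+\big((\G_n)\big)=\sup\Big\{\lambda>0\colon \lim_{n\to\infty}\P\big(\tau^{(n)}(\V_n)>\e^{c|\V_n|}\big)=0\text{ for all }c>0\Big\}.
\]
Equivalently, the conditional probabilities given $\G_n$ are required to vanish in probability.

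The thresholds $\lambda_+$ and $\lambda_1$ agree for random regular graphs \cite{LS,MV}. Nam, Nguyen and Sly \cite{NNS} conjectured that they agree for configuration models, as part of a stronger conjecture, and proved $\lambda_+\le\lambda_1$ there. Jahnel, L\"uchtrath and M\"onch \cite{JLM} supplied the opposite inequality, for all sparse sequences that converge locally in probability to an extremal limit. Our purpose is to give a simpler proof of their result.

\subsection*{Overview of main results}

We treat all three theorems of \cite{JLM}, each in a somewhat stronger form. The first concerns the density $\rho_n(t)=|\xi^{\V_n}_t|/|\V_n|$ and contains \cite[Theorem~1.4]{JLM}.

\begin{theorem}\label{thm:density}
Suppose that $(\G_n)$ converges locally in probability to $(\G,o)$ with law $\Q$. Then $\rho_n(t)\to\E[p_t(\G,o)]$ in probability for each fixed $t\ge0$. Moreover, for all $t(n)\to\infty$ and $\varepsilon>0$,
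\[
\lim_{n\to\infty}\P\big(\rho_n(t(n))\ge\eta_\lambda(\Q)+\varepsilon\big)=0.
\]
In particular, $\rho_n(t(n))\to0$ in probability whenever $\eta_\lambda(\Q)=0$.
\end{theorem}

The second shows that a subcritical limit is compatible with survival on every subexponential time scale.

\begin{theorem}\label{thm:slow}
Let $0<a_n=o(n)$. There is a sparse sequence of connected graphs $G_n=(V_n,E_n)$ on $n$ vertices, converging locally to $(\Z,0)$, such that for every $\lambda>0$
\[
\lim_{n\to\infty}\PP_{G_n}\big(\tau^{(n)}(V_n)>\e^{a_n}\big)=1.
\]
\end{theorem}

The law of $(\Z,0)$ is extremal, and $\lambda_1(\Z)\ge1/2$ by comparison with a branching process. Thus $a_n=n/\log^{1+\varepsilon}n$ gives \cite[Theorem~1.5]{JLM}.

The third is the main theorem. Its last assertion is \cite[Theorem~1.6]{JLM}.

\begin{theorem}\label{thm:main}
Suppose that $(\G_n)$ converges locally weakly to $(\G,o)$ with law $\Q$, and that the variables $\log(1+\deg_{\G_n}(o_n))$ are uniformly integrable. If $\eta_\lambda(\Q)=0$, then
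\[
\lim_{n\to\infty}\P\big(\tau^{(n)}(\V_n)>\e^{c|\V_n|}\big)=0\qquad\text{for all }c>0.
\]
In particular, if $(\G_n)$ is sparse and converges locally in probability to a limit with extremal law $\Q$, then
\[
\lambda_+\big((\G_n)\big)\ge\lambda_1(\Q).
\]
\end{theorem}

We deduce Theorem~\ref{thm:main} from the following inequality, which holds on every finite graph and for every $t\ge0$:
\begin{equation}\label{eq:key}
\EE_G[\tau(V)]\le(t+1)\prod_{v\in V}(2+\lambda\deg v)^{p_t(G,v)}.
\end{equation}
The logarithm of the product is a sum of local terms. Its average over the vertices is small when $t$ is large and the limit is subcritical.

\subsection*{Discussion and related work}

The proof of $\lambda_+\ge\lambda_1$ in \cite{JLM}, the only earlier one we know, runs as follows. A second-moment argument gives the density bound. A lemma on the ordered degree sequence then controls the total degree of all small vertex sets at once. Finally, stopping times and a uniformly sampled observation time show that the process makes exponentially many visits to low-density states, from each of which it may die out immediately.

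We keep the idea from \cite{JLM} of attempting extinction from a low-density state, and make two changes. First, the attempt is made at a fixed time, and after a failure we restart from full occupancy. This removes the stopping times and any need to follow the process over exponential time scales. Second, the logarithm of the success probability is linear in the configuration, so by Jensen's inequality only one-point marginals matter. This removes both the density theorem and the lemma on small sets.

The restart argument is standard, see \cite[Lemma~4.5]{MMVY} and \cite[Lemma~2.3]{SV}. The latter also contains the bound $\EE_G[\tau(V)]\le\e^{|V|+2\lambda|E|}$, which \eqref{eq:key} refines already at $t=0$. Komj\'athy, Seiler and Valesin \cite{KSV} use a vertex-by-vertex method to obtain exponential upper bounds on random intersection graphs with superlinearly many edges. We have not found \eqref{eq:key} for $t>0$ in the literature.

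Our other ingredient, Lemma~\ref{lem:local}, quantifies the fact that an infection which spreads arbitrarily far also survives. That fact is used in \cite{JLM}, and is proved for all locally finite graphs in \cite[Section~3.3]{JLM26} by a different argument, also based on recovery marks.

For Theorem~\ref{thm:density} we shorten the second-moment argument of \cite{JLM} by working at a fixed time. Fixed-time laws of large numbers for general particle systems, under an additional hypothesis on the limit graph, are due to Ganguly and Ramanan \cite{GR}. For Theorem~\ref{thm:slow} we follow \cite{JLM} in exploiting one large star, but attach it to a cycle in place of their scale-free spatial network. Exponential survival on stars goes back to \cite{BBCS}, and exponential test functions are a standard way to prove it, see for example \cite{HD}.

\subsection*{Overview of the proof section}

Section~\ref{sec:prep} shows that $p_t$ is continuous in the local topology. Sections~\ref{sec:slow}, \ref{sec:density} and~\ref{sec:fast} prove Theorems~\ref{thm:slow}, \ref{thm:density} and~\ref{thm:main}, and are independent of one another. The complete proof of the main theorem therefore consists of Sections~\ref{sec:prep} and~\ref{sec:fast}.

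\section{Proofs}

\subsection{A preparatory result}\label{sec:prep}

Let $\sigma_r(v)$ be the first time at which $\xi^v$ contains a vertex at distance $r$ from $v$. Up to that time, the process uses only the marks of vertices at distance less than $r$ from $v$. Hence the event
\[
D_{R,t}(v)=\{\tau(v)\le t,\ \sigma_R(v)=\infty\}
\]
is determined by the marks of vertices at distance less than $R$ from $v$, and its probability depends only on the rooted ball $B_G(v,R)$.

\begin{lemma}\label{lem:local}
For all $(G,v)\in\cG$, $t\ge0$ and $R\ge1$,
\[
0\le\PP_G(\tau(v)\le t)-\PP_G(D_{R,t}(v))\le(1-\e^{-t})^R.
\]
In particular, $p_t$ is continuous on $\cG$.
\end{lemma}

\begin{proof}
If $\sigma_r(v)<\infty$, let $x_r$ be the first vertex at distance $r$ to be infected, so that $x_0=v$. Let $F_r$ be the event that $\sigma_r(v)<\infty$ and $x_r$ has a recovery mark in $[0,t]$. The marks of vertices at distance less than $r$ determine $F_0,\dots,F_{r-1}$, $\sigma_r(v)$ and $x_r$. Given these marks, $F_r$ has probability at most $1-\e^{-t}$. Therefore
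\[
\PP_G(F_0\cap\dots\cap F_{R-1})\le(1-\e^{-t})^R.
\]
If $\tau(v)\le t$ and $\sigma_R(v)<\infty$, then each of $x_0,\dots,x_{R-1}$ is infected and recovers by time $t$, so $F_0,\dots,F_{R-1}$ all occur. This proves the bound. It shows that $1-p_t$ is a uniform limit of functions that depend only on a finite ball, which gives continuity.
\end{proof}

\subsection{Slow extinction on a cycle with one large star}\label{sec:slow}

Let $L$ be the generator of the contact process on a finite graph, and let $f\ge0$ be a function on configurations with $f(\emptyset)\ge1$. Since $\emptyset$ is absorbing, Dynkin's formula gives
\begin{equation}\label{eq:dynkin}
\PP_G(\tau(V)\le T)\le\EE_G[f(\xi^V_T)]\le f(V)+T\max Lf.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Put $k=\lceil\sqrt{n(1+a_n)}\,\rceil$, so that $k\to\infty$, $k=o(n)$ and $a_n=o(k)$. For large $n$, let $G_n$ be a cycle of length $n-k$ with $k$ leaves attached to one of its vertices. For fixed $R$, all but $o(n)$ vertices have the same $R$-ball as in $\Z$, which gives the local limit. Only one vertex has degree larger than $2$, and it contributes $(k+2)/n\to0$ to the mean degree. So the sequence is sparse.

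By monotonicity it suffices to consider the process on the star with $k$ leaves. Let $\theta=2/(2+\lambda)$. For a configuration with $j$ infected leaves, set $f=\theta^j$ if the centre is infected and $f=2\theta^j$ otherwise. As $\theta^{-1}-1=\lambda/2$, we have
\[
Lf=\begin{cases}
2\theta^j\,[\,\lambda j/2-\lambda j/2\,]=0&\text{if the centre is healthy},\\
\theta^j\,[\,1+\lambda j/2-\lambda(1-\theta)(k-j)\,]&\text{if the centre is infected}.
\end{cases}
\]
Choose $\alpha\in(0,1)$ with $\alpha/2<(1-\theta)(1-\alpha)$. For large $k$, the last bracket is negative whenever $j\le\alpha k$. Hence $\max Lf\le(1+\lambda k)\theta^{\alpha k}$. By \eqref{eq:dynkin}, the star becomes healthy by time $\e^{a_n}$ with probability at most $\theta^k+\e^{a_n}(1+\lambda k)\theta^{\alpha k}$, which tends to zero.
\end{proof}

\begin{remark}
Uniform integrability in Theorem~\ref{thm:main} cannot be weakened to boundedness of $\E[\log(1+\deg_{\G_n}(o_n))]$. Join a clique on $m=\lfloor n/\log n\rfloor$ vertices by one edge to a cycle of length $n-m$. These expectations are then bounded, and the limit is $\Z$. On the clique alone, the number $j$ of infected vertices increases at rate $\lambda j(m-j)$ and decreases at rate $j$. Let $f(j)$ be the probability of hitting $0$ before $m$. Then $Lf(j)=0$ for $j<m$, and the gambler's ruin formula gives
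\[
Lf(m)=mf(m-1)\le\frac{m}{\lambda^{m-1}(m-1)!}=\e^{-(1+o(1))n}.
\]
By \eqref{eq:dynkin}, for every $\lambda>0$ the infection survives until time $\e^{n/2}$ with probability tending to one.
\end{remark}

\subsection{The density bound from a fixed time}\label{sec:density}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Fix $t$. By \eqref{eq:dual}, the conditional mean of $\rho_n(t)$ given $\G_n$ is $|\V_n|^{-1}\sum_vp_t(\G_n,v)$. By Lemma~\ref{lem:local}, this converges in probability to $\E[p_t(\G,o)]$.

To bound the conditional variance, let $\delta_R=(1-\e^{-t})^R$. If $v$ and $w$ are at distance more than $2R$ in a finite graph $G$, then $D_{R,t}(v)$ and $D_{R,t}(w)$ are independent. So \eqref{eq:dual} and Lemma~\ref{lem:local} give
\[
\PP_G(v,w\notin\xi^V_t)\le\PP_G(D_{R,t}(v))\,\PP_G(D_{R,t}(w))+2\delta_R
\le\PP_G(v\notin\xi^V_t)\,\PP_G(w\notin\xi^V_t)+2\delta_R.
\]
Bounding the covariances of all other pairs by $1$, we get
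\[
\E\big[\operatorname{Var}(\rho_n(t)\mid\G_n)\big]\le2\delta_R+\E\big[\,|B_{\G_n}(o_n,2R)|/|\V_n|\,\big].
\]
The last ratio is at most $1$ and tends to zero in probability, because its numerator converges in distribution. Letting $n\to\infty$ and then $R\to\infty$ proves the first assertion.

Now choose $t$ with $\E[p_t(\G,o)]<\eta_\lambda(\Q)+\varepsilon$. Once $t(n)\ge t$, attractivity and the Markov property at time $t(n)-t$ show that $\rho_n(t(n))$ is stochastically dominated by $\rho_n(t)$. The second assertion thus follows from the first.
\end{proof}

\subsection{Fast extinction by a first-moment bound}\label{sec:fast}

We first prove \eqref{eq:key}, in exponential form. For $(G,v)\in\cG$, define
\[
g_t(G,v)=p_t(G,v)\log(2+\lambda\deg v).
\]

\begin{prop}\label{prop:key}
For every finite connected graph $G=(V,E)$ and every $t\ge0$,
\[
\EE_G[\tau(V)]\le(t+1)\exp\Big(\sum_{v\in V}g_t(G,v)\Big).
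\]
\end{prop}

\begin{proof}
Call $v$ \emph{quiet} if its first mark after time $t$ is a recovery mark and occurs by time $t+1$. The marks of $v$ arrive at total rate $r=1+\lambda\deg v$, so $v$ is quiet with probability
\[
\frac{1-\e^{-r}}{r}\ge\frac1{1+r}=\frac1{2+\lambda\deg v},
\]
where we used $\e^r\ge1+r$. These events are independent of each other and of $\xi^V_t$. If all vertices of $\xi^V_t$ are quiet, then each recovers before it can pass on the infection, and $\xi^V_{t+1}=\emptyset$. Jensen's inequality and \eqref{eq:dual} now give
\[
q:=\PP_G(\xi^V_{t+1}=\emptyset)
\ge\EE_G\Big[\exp\Big(-\sum_{v\in\xi^V_t}\log(2+\lambda\deg v)\Big)\Big]
\ge\exp\Big(-\sum_{v\in V}g_t(G,v)\Big).
\]
By attractivity, the process started from any set dies out within time $t+1$ with probability at least $q$. Hence $\PP_G(\tau(V)>k(t+1))\le(1-q)^k$ for all integers $k\ge0$, and $\EE_G[\tau(V)]\le(t+1)/q$.
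\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $c>0$ and $t\ge0$. If $\sum_vg_t(\G_n,v)\le c|\V_n|/2$, then Proposition~\ref{prop:key} and Markov's inequality give
\[
\PP_{\G_n}\big(\tau^{(n)}(\V_n)>\e^{c|\V_n|}\big)\le(t+1)\,\e^{-c|\V_n|/2}.
\]
By Markov's inequality again, the sum exceeds $c|\V_n|/2$ with probability at most $\frac2c\E[g_t(\G_n,o_n)]$. Therefore
\[
\P\big(\tau^{(n)}(\V_n)>\e^{c|\V_n|}\big)\le\frac2c\,\E[g_t(\G_n,o_n)]+(t+1)\,\E\big[\e^{-c|\V_n|/2}\big].
\]
The last term vanishes as $n\to\infty$, since $|\V_n|\to\infty$ in probability. By Lemma~\ref{lem:local}, $g_t$ is continuous on $\cG$. The variables $g_t(\G_n,o_n)$ are uniformly integrable, since $0\le g_t(G,v)\le\log(2+\lambda)+\log(1+\deg v)$. Local weak convergence thus yields
\[
\limsup_{n\to\infty}\P\big(\tau^{(n)}(\V_n)>\e^{c|\V_n|}\big)\le\frac2c\,\E[g_t(\G,o)]<\infty.
\]
As $\eta_\lambda(\Q)=0$, we have $g_t(\G,o)\downarrow0$ almost surely as $t\to\infty$. By dominated convergence the right-hand side tends to zero, which proves the first assertion.

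For the second, note that sparsity implies the integrability hypothesis because $\log(1+d)\le d$. Moreover, $\eta_\lambda(\Q)=0$ for every $\lambda<\lambda_1(\Q)$. Hence every such $\lambda$ belongs to the set that defines $\lambda_+\big((\G_n)\big)$.
\end{proof}

\end{document}
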